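\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Embedding dimension and error exponents for local prediction from turning points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have indicated that the peaks and troughs of an oscillating time series are predicted better from the preceding turning points than from ordinary delay vectors. We prove that for exponentially mixing flows the gain is a power of the number of samples $N$. For a measure of dimension $D$ and almost every observable, the standard local average model has error at least $N^{-1/D+o(1)}$, however the sampling time is scaled. The model on turning points attains $N^{-1/(D-1/2)+o(1)}$, and $N^{-1/(D-1+1/q)+o(1)}$ if the extremes are located by interpolation of order $q$. We also find the threshold for reconstruction, which needs no mixing: $m$ turning points determine the future if $m>D-1$, or if $m>D/2$ when the times between them are included, and they fail below these values.
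\end{abstract}

\maketitle

In many oscillating signals the quantities worth forecasting are the height and the time of the coming peaks and troughs. Kugiumtzis \cite{Kugiumtzis08} proposed to search for nearest neighbors among vectors of successive turning point magnitudes. In simulations and on two measured records this model did as well as the local average model on delay vectors, or better, and it needed fewer coordinates. Kugiumtzis and Vlachos \cite{Vlachos08} added the durations of the trends and local linear fits. The evidence in both works is numerical, and it leaves open whether the advantage survives for long records. The benchmark is the scaling $N^{-1/D}$ of the error of a local average, which goes back to Farmer and Sidorowich \cite{Farmer87} (see \cite{Platzer21} for the statistics of neighbor distances). We show that this scaling is a lower bound for the standard model and that the model on turning points has a strictly better exponent.

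Maps between successive maxima were introduced by Lorenz \cite{Lorenz63} and are surveyed in \cite{Candaten00}. For equally spaced delays, the embedding theorems \cite{Takens81,Sauer91} were sharpened by Bara\'nski, Gutman and \'Spiewak, who proved that the dimension of the measure is the threshold for almost sure prediction \cite{BGS20,BGS24}. Reconstruction from event times is treated in \cite{Sauer94,Hegger97,Huke07}. To our knowledge none of these theorems covers turning points. The surface on which turning points occur moves when the observable is perturbed, and its return map is discontinuous where the flow is tangent to it. It is known that the time a flow needs to hit a small ball is governed by $D-1$ \cite{Galatolo10}, and the crossover between $D$ and $D-1$ with the sampling time is discussed in \cite{Popovich26}. We use polynomial perturbations as in \cite{Sauer91,BGS20}, and the energy and slicing methods of projection theory \cite{Mattila95,Hunt97}. The new ingredients are a transversality estimate for magnitudes and times, the exclusion of false neighbors near tangencies and equilibria, and a lower bound for averages of $K$ neighbors.

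Let $\phi_t$ be the flow of a $C^\infty$ vector field $F$ on $\mathbb{R}^d$, and let $\mu$ be an ergodic invariant probability measure with compact support $A$. We assume that for some $D>1$
\begin{equation}
\lim_{r\to0}\frac{\log\mu(B(\xi,r))}{\log r}=D
\label{eq:dim}
\end{equation}
at almost every $\xi$. We call such points typical and write $\Delta=D-1$. The signal is $x(t)=h_a(\phi_t\xi)$. Here $h_a$ is an arbitrary fixed $C^\infty$ function plus a polynomial of degree at most $L$ with coefficient vector $a$. ``Almost every observable'' means Lebesgue almost every $a$. We fix $L\ge6\max(m,M)$, where $m$ and $M$ are the embedding dimensions below.

A pair $(a,\xi)$ is \emph{regular} if $\xi$ is neither fixed nor periodic, the zeros of $x'$ are simple and unbounded in both directions, $x'(0)\ne0$, and $x$ takes distinct values at the zeros. Lemma~\ref{lem:reg} shows that almost every pair is regular. We number the zeros as $\dots<t_{-1}<t_0<0<t_1<\dots$ and put $\xi_i=\phi_{t_i}\xi$, $y_i=x(t_i)$ and $z_i=t_i-t_{i-1}$. The two reconstructions are
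\[
Y=[y_0,\dots,y_{-m+1},z_0,\dots,z_{-\ell+1}],\qquad
X=[x(0),x(-\tau),\dots,x(-(M-1)\tau)],
\]
where $0\le\ell<m$ and $\tau>0$ is a fixed delay. Thus $Y$ has $k=m+\ell$ components, and $\ell=0$ is the choice of \cite{Kugiumtzis08}. The lead $T\ge1$ is counted in turning points.

\begin{theorem}\label{thm:embed}
For almost every observable the following hold.

(a) If $k>D-1$, then on a set of full measure $Y$ determines the state $\xi_0$, and hence all magnitudes and durations.

(b) If $k<D-1$, then $\sup_f\mu\{|y_T-f(Y)|\le\eta\}\to0$ as $\eta\to0$, where the supremum is over all Borel functions. The same holds with $X$ in place of $Y$ if $M<D$.

(c) The distribution of $Y$ has pointwise dimension $\min(k,D-1)$ almost everywhere.
\end{theorem}

With all durations included we have $k=2m-1$, so the threshold is $m=D/2$. Part (c) bears on the expectation in \cite{Kugiumtzis08} that the turning point attractor has a somewhat larger dimension than a Poincar\'e section. For the pointwise dimension there is no such excess.

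Two elementary facts will be used repeatedly. First, polynomials of degree at most $3J-1$ take arbitrary values, gradients and Hessians at $J$ distinct points. Second, let $H$ be a $C^1$ map from a ball $U$ to $\mathbb{R}^j$. Suppose that $\|DH-G\|\le\sigma/2$ on $U$, for a surjective matrix $G$ with least singular value $\sigma$. Then the volumes satisfy
\begin{equation}
|H^{-1}(E)|\le C|E|,
\label{eq:vol}
\end{equation}
with $C$ depending only on $\sigma$, $j$ and $U$. Indeed, $H$ has a Lipschitz inverse on each slice parallel to $(\ker G)^\perp$.

\begin{lemma}\label{lem:reg}
Almost every pair $(a,\xi)$ is regular.
\end{lemma}

\begin{proof}
Since $\mu$ is ergodic and $D>1$, almost every $\xi$ is neither fixed nor periodic. It is also recurrent in both directions. Fix such a $\xi$. Adding a linear function to $h_a$ changes $x'(t)$ at will, so $(a,t)\mapsto x'(t)$ is a submersion. By Sard's theorem, for almost every $a$ the zeros of $x'$ are simple, and also $x'(0)\ne0$. If $x$ were monotone on a half-line it would converge there, and recurrence would make it constant. Hence the zeros are unbounded in both directions.

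Simple zeros depend smoothly on $a$. The derivatives in the direction of a polynomial $p$ are
\begin{equation}
\partial_py_i=p(\xi_i),\qquad
\partial_pt_i=-\frac{F(\xi_i)\cdot\nabla p(\xi_i)}{x''(t_i)} .
\label{eq:var}
\end{equation}
So for $i\ne j$ the difference $y_i-y_j$ has nonzero gradient in $a$, and it vanishes only on a null set. Fubini's theorem completes the proof.
\end{proof}

Around a regular pair $(a_*,\xi_*)$ we choose a \emph{chart} $U\times V$. Here $U$ is a small ball of coefficients and $V=\{\phi_sw:w\in\Sigma,\ |s|<s_0\}$ is a flow box on a small flat disk $\Sigma$ transverse to $F$. By the implicit function theorem, $t_i$ and $y_i$ for $-m<i\le T$ are smooth on the chart. Each $t_i$ stays in its own small interval, and $x'$ has no other zeros between them. The quantities $y_i$ and $z_i$ do not depend on $s$.

By invariance, $d\mu=d\nu(w)\,ds$ on $V$ for a finite measure $\nu$ on $\Sigma$. The point $\phi_sw$ is typical exactly when $\nu$ has pointwise dimension $\Delta$ at $w$. Countably many charts cover the regular pairs, so it suffices to argue in one of them. For $\xi=\phi_sw$ and $\xi'=\phi_{s'}w'$ we write $\rho=|w-w'|$, and from now on a prime on $X$, $Y$, $y_i$ or $\xi_i$ means evaluation at $\xi'$.

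\begin{lemma}\label{lem:trans}
In a small enough chart, for $\rho>0$ and $0\le\gamma\le1$,
\begin{align}
|\{a\in U:|Y-Y'|\le r,\ |y_T-y_T'|\le\eta\}|&\le C(r/\rho)^k(\eta/\rho)^\gamma,\label{eq:trY}\\
|\{a\in U:|X-X'|\le r,\ |y_T-y_T'|\le\eta\}|&\le C(r/|\xi-\xi'|)^M(\eta/\rho)^\gamma.\label{eq:trX}
\end{align}
\end{lemma}

\begin{proof}
Let $e$ be a unit vector tangent to $\Sigma$. The vector $v_i=\partial_e\xi_i=D\phi_{t_i}e+(\partial_et_i)F(\xi_i)$ is nonzero, because $D\phi_{t_i}e$ is not parallel to $F(\xi_i)$. From (\ref{eq:var}),
\[
\partial_e\partial_py_i=\nabla p(\xi_i)\cdot v_i .
\]
If $\nabla p(\xi_i)=0$, we also have
\[
\partial_e\partial_pt_i=-\nabla^2p(\xi_i)\big(F(\xi_i),v_i\big)/x''(t_i).
\]
Choosing the gradients of $p$ first and then its Hessians, we see that $p\mapsto\partial_e\partial_p(Y,y_T)$ is onto $\mathbb{R}^{k+1}$. At $(a_*,\xi_*)$ its least singular value is bounded below uniformly in $e$, by compactness.

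The $a$-derivative of $H=(Y-Y',y_T-y_T')/\rho$ is the average of this matrix along the segment from $w'$ to $w$, with $e=(w-w')/\rho$. So (\ref{eq:vol}) applies to $H$ in a small chart. As $H$ is bounded, we get the bound $C(r/\rho)^k\min(1,\eta/\rho)$, which implies (\ref{eq:trY}).

For (\ref{eq:trX}) use $H=((X-X')/|\xi-\xi'|,(y_T-y_T')/\rho)$. The rows of the limiting matrix are nonzero directional derivatives of $p$ at the distinct points $\xi,\phi_{-\tau}\xi,\dots,\phi_{-(M-1)\tau}\xi$ and $\xi_T$. They are again independent.
\end{proof}

We record three consequences. By (\ref{eq:trY}), $\int_U(\rho/|Y-Y'|)^\beta da\le C$ for $\beta<k$. At a typical point, $\int\rho^{-b}d\nu(w')<\infty$ for $b<\Delta$. Hence for almost every $(a,\xi)$ and all such $\beta$ and $b$,
\begin{equation}
\int(\rho/|Y-Y'|)^\beta\rho^{-b}\,d\nu(w')<\infty .
\label{eq:energy}
\end{equation}
Taking $r=C\rho$ in (\ref{eq:trY}) gives the same statement for $y_T$ in place of $Y$, with $\beta<1$.

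For $X$ the analogous integral can be taken over all of $A$, with $|\xi-\xi'|$ in place of $\rho$, $\beta<M$ and $b<D$. To see this, consider the functionals $p\mapsto p(\phi_{-j\tau}\xi)-p(\phi_{-j\tau}\xi')$, $0\le j<M$. Since $\xi$ is not periodic, they can be ordered, for each $\xi'\ne\xi$, so that each involves a point absent from the earlier ones. They are therefore independent, and uniformly so for $\xi'$ in the compact set $A\setminus V$. Thus (\ref{eq:vol}) covers $A\setminus V$, while (\ref{eq:trX}) covers $V$.

Markov's inequality now gives, for almost every $(a,\xi)$ and with constants depending on this pair,
\begin{align}
\nu\{w':\rho\ge R,\ |Y-Y'|\le r\}&\le Cr^\beta R^{b-\beta}&&(b<\Delta<\beta<k),\label{eq:A}\\
\mu\{\xi':|\xi-\xi'|\ge R,\ |X-X'|\le r\}&\le Cr^\beta R^{b-\beta}&&(b<D<\beta<M),\label{eq:B}\\
\nu\{w':\rho\le R,\ |y_T-y_T'|\le\eta\}&\le C\eta^\gamma R^{b-\gamma}&&(0<\gamma<1,\ \gamma<b<\Delta).\label{eq:C}
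\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
(a) Fix $\xi$. Let $(a_*,\xi)$ and $(a_*,\xi')$ be regular, with $\xi'$ off the orbit of $\xi$. The two sets of turning states are disjoint, so $\partial_a(Y-Y')$ is onto by (\ref{eq:var}). By (\ref{eq:vol}), on a small chart $U\times V'$ around $(a_*,\xi')$ we have $|\{a:|Y-Y'|\le r\}|\le Cr^k$, uniformly in the point of $V'$.

The typical points of the base of $V'$ form a set of Hausdorff dimension at most $\Delta<k$ \cite{Falconer97}. Cover this set by balls of radii $r_j$ with $\sum r_j^k$ arbitrarily small. Since $Y'$ is Lipschitz, the set of $a\in U$ for which $Y=Y'$ at some typical point of $V'$ has volume at most $C\sum r_j^k$. It is therefore null, and countably many such charts suffice.

If instead $\xi'$ lies on the orbit of $\xi$, then $y_0=y_0'$ forces $\xi_0=\xi_0'$, because the magnitudes are distinct. The exceptional set of pairs $(a,\xi)$ is the projection of a Borel set, so it is measurable, and Fubini's theorem proves (a).

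(b) Choose $k<b<\Delta$ and $0<\gamma<\min(1,b-k)$. The sets
\[
V_j=\{\phi_sw\in V:\nu(B(w,r))\le jr^b\text{ for all }r>0\}
\]
exhaust $V$ up to a null set. Define
\[
J(a,\eta)=\liminf_{r\to0}r^{-k}(\mu\times\mu)\{(\xi,\xi')\in V_j^2:|Y-Y'|\le r,\ |y_T-y_T'|\le3\eta\}.
\]
Fatou's lemma and (\ref{eq:trY}) give $\int_UJ\,da\le C\eta^\gamma\iint_{V_j^2}\rho^{-k-\gamma}d\mu\,d\mu\le C'\eta^\gamma$. Since $J$ is monotone in $\eta$, it tends to zero with $\eta$ for almost every $a$.

Given $f$, Lusin's theorem provides a compact subset $E$ of $\{\xi\in V_j:|y_T-f(Y)|\le\eta\}$, of at least half its measure, with $f$ continuous on $Y(E)$. Divide $Y(E)$ into at most $Cr^{-k}$ pieces of diameter at most $r$. The Cauchy--Schwarz inequality gives
\[
\mu(E)^2\le Cr^{-k}(\mu\times\mu)\{(\xi,\xi')\in E^2:|Y-Y'|\le r\}.
\]
For small $r$ these pairs satisfy $|y_T-y_T'|\le3\eta$. Thus $\mu(E)^2\le CJ(a,\eta)$, with $C$ independent of $f$. Finitely many of the sets $V_j$ carry all but an arbitrarily small part of $\mu$, and the claim follows.

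For $X$ take $M-1<b<\Delta$ and $0<2\gamma<\min(1,b-M+1)$, and use (\ref{eq:trX}). The double integral converges because $|\xi-\xi'|^{-M}\le C|s-s'|^{\gamma-1}\rho^{1-M-\gamma}$.

(c) Taking $\beta=b<\min(k,\Delta)$ in (\ref{eq:energy}) shows that the image of $\mu|_V$ has lower pointwise dimension at least $\min(k,\Delta)$. Its upper pointwise dimension is at most $\Delta$, because $Y$ is Lipschitz in $w$, and at most $k$ almost everywhere. By the Besicovitch differentiation theorem \cite{Mattila95}, the images of $\mu|_V$ and of $\mu$ have the same pointwise dimension at almost every point for the former.
\end{proof}

We turn to prediction from sampled data. The training record is $h_a(\phi_{j\tau_s}\zeta)$, $j=1,\dots,N$, with sampling time $\tau_s$ and duration $S=N\tau_s$. The target signal is known at the times $j\tau_s\le0$. The states $\zeta$ and $\xi$ are independent with law $\mu$, so the forecast is out of sample and is issued at a random moment. Neighbors are sought among the $N$ samples of the record. To avoid end effects, samples outside it may be read in order to complete a vector or its continuation.

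A sample counts as a turning point if exactly one of its two adjacent increments is positive. Its estimate of order $q=2$ is the sample itself, with its time. For $q\ge3$, take the polynomial of degree at most $q-1$ through the $q$ samples ending with the next one. The estimate is its maximum (for a peak) or minimum (for a trough) over the two adjacent sampling intervals, with an interior point at which it is attained. The case $q=3$ is the familiar parabolic peak interpolation. These estimates have two properties.

(S1) Within $\tau_s$ of every sampled turning point there is a zero of the derivative of the signal, at which the signal differs from the estimated magnitude by $O(\tau_s^q)$. Indeed, the extremum of the signal over the two intervals is attained at an interior point. The bound is the interpolation error for $q\ge3$, and Taylor's formula at that point for $q=2$.

(S2) In a chart, for small $\tau_s$, the sampled turning points correspond one to one to the times $t_i$, and the estimated times have error $O(\tau_s^{q-1})$. Indeed, the difference quotient $(x(t+\tau_s)-x(t))/\tau_s$ tends to $x'$ in $C^1$, the zeros of $x'$ are simple, and the derivative of the interpolant has error $O(\tau_s^{q-1})$.

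The turning point model finds the $K$ windows of $m$ successive estimated magnitudes in the record that are nearest to the last $m$ of the target (so $\ell=0$). It averages the magnitudes found $T$ turning points later, and likewise the elapsed times. We call it EMLAM$_q$. For $q=2$ it is the direct form of the extreme magnitude local average map of \cite{Kugiumtzis08}, with the shortest detection window. The standard local average model (LAM), also in direct form, finds the $K$ delay vectors nearest to $X$ and averages their continuations. It returns the $T$th turning point of this average, estimated to any fixed order.

We now assume exponential mixing. This means that for some $\kappa>0$, all Lipschitz $u,v$ and all $t\ge0$,
\begin{equation}
\Big|\int u\,(v\circ\phi_t)\,d\mu-\int u\,d\mu\int v\,d\mu\Big|\le Ce^{-\kappa t}\|u\|_{\rm Lip}\|v\|_{\rm Lip}.
\label{eq:mix}
\end{equation}

\begin{theorem}\label{thm:rate}
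Assume (\ref{eq:dim}) and (\ref{eq:mix}), and fix $K$, $T$, $m$, $M$, $\tau$ and $q\ge2$. Let $\tau_s=N^{-\theta+o(1)}$ with $0\le\theta<1$ and $\tau/\tau_s$ an integer. For almost every observable the following hold, with the terms $o(1)$ tending to zero in probability.

(a) If $m>D-1$ and $\theta\ge\theta_q=1/(1+q(D-1))$, then EMLAM$_q$ satisfies
\[
|\hat y_T-y_T|=N^{-(1-\theta)/(D-1)+o(1)},\qquad
|\hat t_T-t_T|\le N^{-\min\{(1-\theta)/(D-1),\,(q-1)\theta\}+o(1)} .
\]

(b) If $M\ne D$, then LAM satisfies
\[
|\hat y_T-y_T|\ge N^{-\min\{1/D,\,(1-\theta)/(D-1)\}+o(1)},
\]
with equality if $M>D$ and $\theta\ge1/D$.
\end{theorem}

At $\theta=\theta_q$ the exponent in (a) equals $1/(D-1+1/q)$, while the exponent in (b) never exceeds $1/D$. Moreover $\theta_q<1/D$. For every $\theta_q\le\theta<1/D$ and on the same record, the error of LAM therefore exceeds that of EMLAM$_q$ by a factor of at least
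\[
N^{(1-\theta D)/(D(D-1))+o(1)} .
\]
The reason is that a delay vector must also match the phase of the oscillation, and samples supply this phase only to within $\tau_s$. At a turning point the signal is stationary, so the same mismatch changes the magnitude by only $O(\tau_s^2)$.

The proof takes three more lemmas. In them $(a,\xi)$ is a regular pair in a chart, $\xi=\phi_sw$ is typical, and ``with high probability'' refers to $\zeta$ as $N\to\infty$. A \emph{passage} is a crossing of $V$ by the record. Passages meet $\Sigma$ at times at least $2s_0$ apart, and the expected number of them through $E\subset\Sigma$ in time $S$ is $S\nu(E)$. Part (b) of the next lemma is the usual second moment argument for hitting times (compare \cite{Galatolo10}).

\begin{lemma}\label{lem:visit}
Let $\varepsilon>0$.

(a) With high probability every interval of length $S^\varepsilon$ in $[-S,2S]$ contains a passage.

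(b) Let $r\to0$ and $\tau_*\le\tau$ both be at least $N^{-C}$, and suppose that $Sr^\Delta\min(1,r/\tau_*)\ge N^\varepsilon$. With high probability at least $K$ passages in the middle third of the record contain a point $\phi_{j\tau_*}\zeta\in B(\xi,r)$.
\end{lemma}

\begin{proof}
(a) Take a Lipschitz function $v\ge0$ supported in $V$ with $\int v\,d\mu>0$. Put
\[
u_t(\zeta)=\exp\Big(-\int_0^tv(\phi_s\zeta)\,ds\Big),\qquad P(t)=\int u_t\,d\mu .
\]
Then $P(t)$ bounds the probability of avoiding $V$ for time $t$, and it decreases to zero by ergodicity. For $c\ge1$ we have $u_{(c+1)t}\le u_t\,(u_t\circ\phi_{ct})$, and $\|u_t\|_{\rm Lip}$ grows at most exponentially. For $c$ large and $t\ge3$, (\ref{eq:mix}) therefore gives $P((c+1)t)\le P(t)^2+e^{-t}$.

Choose $t_*\ge3$ with $P(t_*)\le1/4$. By induction, $P((c+1)^jt_*)\le2^{-1-2^j}$. So $P$ decays faster than any power, and a union bound proves (a).

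(b) Let $0\le v\le1$ equal one on $B(\xi,r/2)$ and zero outside $B(\xi,r)$, with $\|v\|_{\rm Lip}\le C/r$. Let $Z=\sum v(\phi_{j\tau_*}\zeta)$, summed over the middle third of the record. Then $\mathbb{E}Z=(S/\tau_*)r^{D+o(1)}$. One passage contributes at most $Z_1=C(1+r/\tau_*)$, and by hypothesis $\mathbb{E}Z/Z_1\ge N^{\varepsilon+o(1)}$.

Pairs of times at most $\log^2N$ apart contribute at most $CZ_1\log^2N\,\mathbb{E}Z$ to the variance of $Z$. The other pairs contribute $o(1)$ by (\ref{eq:mix}). Chebyshev's inequality gives $Z\ge\mathbb{E}Z/2>(K+2)Z_1$ with high probability, which proves (b).
\end{proof}

\begin{lemma}\label{lem:em}
Under the hypotheses of Theorem~\ref{thm:rate}(a), put $\delta=S^{-1/\Delta}$. For almost every $(a,\xi)$ and every $\varepsilon>0$, with high probability each window selected by EMLAM$_q$ is the window $y_{-m+1}',\dots,y_0'$, as estimated from the samples, of a passage with $|w'-w|\le\delta^{1-\varepsilon}$.
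\end{lemma}

\begin{proof}
Put $R=\delta^{1-\varepsilon}$, $r=\delta^{1-\varepsilon_0}$ and $W=\delta^{-\varepsilon_0}$, where $\varepsilon_0>0$ will be taken small. Since $\theta\ge\theta_q$, we have $\tau_s^q\le r$ for large $N$. Lemma~\ref{lem:visit}(b) with $\tau_*=r$, together with (S1) and (S2), provides $K$ windows within $Cr$ of the target. So each selected window is that close. Every passage produces a sampled turning point, so by Lemma~\ref{lem:visit}(a) every window lasts at most $CW$.

By (S1), a selected window thus gives times $u_i$, $-m<i\le0$, such that the states $\omega_i=\phi_{u_i}\zeta$ satisfy
\begin{equation}
|u_0|\le2S,\quad|u_i-u_0|\le CW,\quad
F(\omega_i)\cdot\nabla h_a(\omega_i)=0,\quad|h_a(\omega_i)-y_i|\le Cr .
\label{eq:match}
\end{equation}
These zeros may be degenerate and need not be successive.

Fix $\xi$, and let $a$ vary in a small ball $U'$ around a value $a_*$ with $(a_*,\xi)$ regular. Write $t_i^*$ and $\xi_i^*$ for the turning times and states at $a_*$. The magnitudes $y_i$ are separated by a fixed gap on $U'$. Hence there is $c>0$ such that, for large $N$, $\omega_i$ is at distance at least $c$ from $\omega_j$ and from $\xi_j^*$ whenever $j\ne i$.

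Suppose that some $\omega_i$ is within $c$ of $\xi_i^*$. If $c$ is small, the record is then in $V$ at time $u_i-t_i^*$, and $u_i$ is the $i$th turning time of this passage. By (S2) the selected window is the window of that passage. In the remaining case all $2m$ points $\omega_i,\xi_j^*$ are separated by at least $c$, provided $c$ is small, and we call the solution of (\ref{eq:match}) remote.

To count remote solutions, fix $\zeta$ and let $n(u)$ be the unit vector $F/|F|$ at $\phi_u\zeta$. Since $dF/du=(DF)F$ along an orbit, $|dn/du|\le\|DF\|$, however close the orbit comes to an equilibrium. So after each $u_i$ is rounded to a multiple of $r$, the $2m$ quantities
\[
h_a(\omega_i)-y_i,\qquad n(u_i)\cdot\nabla h_a(\omega_i)
\]
are all $O(r)$. For fixed rounded times, their derivatives in the direction $p$ are $p(\omega_i)-p(\xi_i)$ and $n(u_i)\cdot\nabla p(\omega_i)$. At $a_*$ this linear map is onto, uniformly over the compact set of configurations separated by $c/2$. After shrinking $U'$ we may apply (\ref{eq:vol}), so each tuple of rounded times accounts for a set of coefficients of volume at most $Cr^{2m}$. There are at most $C(S/r)(W/r)^{m-1}$ tuples. Therefore
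\[
\int_{U'}\Pr(\text{a remote solution exists})\,da\le CSW^{m-1}r^m\le C\delta^{\,m-\Delta-2m\varepsilon_0}.
\]
The exponent is positive for small $\varepsilon_0$, so the bound is summable along $S=2^j$. The event for any $S$ is contained in the event for the next power of two, with larger constants in (\ref{eq:match}). Hence for almost every $a\in U'$ there is no remote solution, with high probability. Countably many balls $U'$ suffice.

It remains to exclude passages with $\rho\ge R$ and $|Y-Y'|\le Cr$. By (\ref{eq:A}) their expected number is at most
\[
CSr^\beta R^{b-\beta}=C\delta^{\,\varepsilon(\beta-b)-(\Delta-b)-\varepsilon_0\beta}.
\]
Fix $\beta\in(\Delta,m)$. The exponent is positive when $b$ is close to $\Delta$ and $\varepsilon_0$ is small.
\end{proof}

\begin{lemma}\label{lem:lam}
Let $M>D$ and $\delta=\max(N^{-1/D},S^{-1/\Delta})$. For almost every $(a,\xi)$ and every $\varepsilon>0$, with high probability the states selected by LAM lie within $\delta^{1-\varepsilon}$ of $\xi$.
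\end{lemma}

\begin{proof}
Define $r$ and $R$ from $\delta$ as in the last proof. Lemma~\ref{lem:visit}(b) with $\tau_*=\tau_s$ applies, because $\min(Sr^\Delta,Nr^D)\ge\delta^{-\varepsilon_0\Delta}$. So the selected vectors satisfy $|X-X'|\le Cr$.

If $\tau_s\ge\delta$, then $\delta=N^{-1/D}$ and there are $\delta^{-D}$ samples. If $\tau_s<\delta$, then $\delta=S^{-1/\Delta}$. In this case round the sample times to multiples of $\delta$. This moves states and delay vectors by $O(\delta)$ and leaves $O(S/\delta)=O(\delta^{-D})$ times.

In both cases (\ref{eq:B}) bounds the expected number of times with $|X-X'|\le Cr$ and $|\xi-\xi'|\ge R/2$ by $C\delta^{-D}r^\beta R^{b-\beta}$. This tends to zero if $\beta\in(D,M)$, $b$ is close to $D$ and $\varepsilon_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For $M<D$, part (b) follows from Theorem~\ref{thm:embed}(b), since for each record the forecast is a function of $X$. Let $M>D$. For each model take $\delta$ from the corresponding lemma, and put $R=\delta^{1-\varepsilon}$.

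The functions $y_T$ and $t_T-t_0$ are Lipschitz in $w$. By Lemma~\ref{lem:em}, (S1) and (S2), the errors of EMLAM$_q$ are $O(R+\tau_s^q)$ in magnitude and $O(R+\tau_s^{q-1})$ in time. These are the upper bounds in (a).

For LAM with $\tau_s\to0$, let $\xi^{(1)},\dots,\xi^{(K)}$ be the selected states. By Lemma~\ref{lem:lam}, their signals and the average of these signals are within $O(R)$ of $x$ in $C^2$ on bounded intervals. So the $T$th turning times of all of them are within $O(R)$ of $t_T$. Each signal is stationary at its own turning time, and (S1) and (S2) apply to the average. This gives
\begin{equation}
\hat y_T=\frac1K\sum_{j=1}^Ky_T(\xi^{(j)})+O(R^2+\tau_s^2).
\label{eq:avg}
\end{equation}
In particular the error is $O(R)$ when $\theta\ge1/D$, which is the upper bound in (b).

For the lower bounds we must rule out cancellation among the $K$ neighbors. We show that near the target the forecast has few possible values, whereas $y_T$ does not concentrate near any single value.

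Define an \emph{analog} to be a sample for LAM with $\tau_s\ge\delta$, and a passage in the other cases. The distance from a passage to a point of $V$ is measured between their base points in $\Sigma$. With high probability the forecast is determined, up to $O(R^2)$, by a $K$-tuple of analogs within $CR$ of $\xi$. This holds without error for EMLAM$_q$ and for LAM with $\tau_s\ge\delta$. For LAM with $\tau_s<\delta$ it follows from (\ref{eq:avg}), because $y_T$ is constant along a passage.

The expected number of analogs within any fixed multiple of $R$ from $\xi$ is $NR^{D+o(1)}$ for samples and $SR^{\Delta+o(1)}$ for passages. Both are at most $\delta^{-D\varepsilon+o(1)}$ in the cases where they are used. So with high probability there are at most $\delta^{-(D+1)\varepsilon}$ such analogs.

Divide $V$ into cells of side $R$ in the coordinates $(w,s)$. For each cell $Q$, list the values given by all $K$-tuples of analogs within $CR$ of $Q$. This list depends on the record but not on the position of $\xi$ in $Q$. Call it short if it has at most $\delta^{-K(D+1)\varepsilon}$ entries. We have shown that, for almost every $\xi$, with high probability the list of its cell is short and has an entry within $O(R^2)$ of the forecast.

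Fix $a$, put $\gamma=\min(1,\Delta)/2$, and let $\varepsilon<\min(1,\Delta)/4$. Let $E_j$ be the set of $\xi\in V$ for which (\ref{eq:C}) holds with $b=\Delta-\varepsilon$ and constant $j$, and for which $\nu(B(w,r))\ge r^{\Delta+\varepsilon}/j$ for all $r\le1$. These sets exhaust $V$ up to a null set. By the second condition, at most $CjR^{-D-\varepsilon}$ cells meet $E_j$. For any number $c$, apply (\ref{eq:C}) at one point of the following set, if it is nonempty, to get
\[
\mu\{\xi\in Q\cap E_j:|y_T-c|\le\eta\}\le Cj\,\eta^\gamma R^{D-\varepsilon-\gamma}.
\]
Hence, for every record, the points of $E_j$ at which $y_T$ is within $\eta$ of an entry of the short list of their cell have measure at most
\[
Cj^2\,\delta^{-K(D+1)\varepsilon}R^{-2\varepsilon}(\eta/R)^\gamma .
\]
Take $\eta=\delta^{1+\varepsilon_1}$ with $0<\varepsilon_1<1/2$, and choose $\varepsilon$ so that $(K(D+1)+2)\varepsilon<\gamma\varepsilon_1$. The bound then tends to zero, and $R^2=o(\eta)$. Letting $j\to\infty$ and exhausting $\mu$ by charts, we find that $\Pr(|\hat y_T-y_T|\le\eta/2)\to0$. Since $\varepsilon_1$ is arbitrarily small, both lower bounds follow.
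\end{proof}

The hypotheses hold for the volume measure of contact Anosov flows, such as geodesic flows on compact manifolds of negative curvature \cite{Liverani04}. Exponential mixing is also known for the classical Lorenz attractor \cite{Araujo16}, and (\ref{eq:dim}) has been established for Lorenz-like attractors in \cite{Galatolo10,Araujo14}. Table~\ref{tab:exp} evaluates the formulas for three values of $D$, the first being the usual numerical estimate for the Lorenz system.

\begin{table}[h!]
\centering
\begin{tabular}{|c|ccc|cccc|}
\hline
 & \multicolumn{3}{c|}{Sufficient dimension} & \multicolumn{4}{c|}{Error exponent}\\ \hline
$D$ & $M$ & $m$ ($\ell=0$) & $m$ ($\ell=m-1$) & LAM & $q=2$ & $q=3$ & $q\to\infty$\\ \hline
2.06 & 3 & 2 & 2 & 0.485 & 0.641 & 0.718 & 0.943\\
3 & 4 & 3 & 2 & 0.333 & 0.400 & 0.429 & 0.500\\
7 & 8 & 7 & 4 & 0.143 & 0.154 & 0.158 & 0.167\\ \hline
\end{tabular}
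\caption{The least integers with $M>D$, $m>D-1$ and $m>D/2$, the largest exponent $1/D$ available to LAM, and the exponent $1/(D-1+1/q)$ of EMLAM$_q$ at $\theta=\theta_q$.}
\label{tab:exp}
\end{table}

The last row is consistent with the best values $m=7,\dots,10$ reported in \cite{Kugiumtzis08} for a Mackey--Glass attractor of dimension about 7, although a delay equation is outside our hypotheses. Theorem~\ref{thm:embed} also shows that durations carry no further information once $m>D-1$, which agrees with the small gain they gave for the R\"ossler hyperchaos system in \cite{Vlachos08}.

The advantage is one per sample, and not per unit of observation time. For $\theta\ge1/D$ both models have error $S^{-1/(D-1)+o(1)}$, and the turning point model reaches this accuracy from a much sparser record. One could interpolate the whole record onto a finer grid before applying LAM. However, even with exact values on that grid, Theorem~\ref{thm:rate}(b) shows that about $\eta^{-D}$ delay vectors are needed for accuracy $\eta$.

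In conclusion, for almost every observable of an exponentially mixing flow, local averaging on turning points reaches accuracy $\eta$ from about $\eta^{-(D-1/2)}$ samples, against at least $\eta^{-D}$ for the standard model. Interpolating the extremes lowers this to $\eta^{-(D-1+1/q)}$, and including the durations about halves the number of turning points needed for reconstruction. The results concern noise-free data, a fixed number of neighbors and direct local averages. They do not cover the borderline cases $k=D-1$ and $M=D$, and we have not shown that $\theta_q$ is the best sampling exponent for EMLAM$_q$. The corresponding comparison for local linear models and for noisy records remains open.

\end{document}
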